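\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\O{\mathcal O}
\def\Sch{\mathcal S}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\pp{\mathsf p}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Op}{Op}
\numberwithin{equation}{section}

\begin{document}

\title[Explosion of supercritical coherent states]{Explosion of supercritical coherent states for Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

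\begin{abstract}
We study a semiclassical wave packet for the Hartree equation with the repulsive kernel $|x|^{-\gamma}$ and an external potential, when the coupling is stronger than critical. For every profile and in every dimension, the packet explodes in a short initial layer and becomes a cloud of classical trajectories issued from one point. When the modulus of the profile is radial in more than $2\gamma+3$ variables, we identify the distribution of velocities in the cloud: it is the scattering law of a Vlasov flow released from rest. This flow develops caustics. The main step is a proof of the semiclassical limit for WKB data, with a coupling of order one, through all caustics of rank larger than $2\gamma+2$, whatever their type.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the Hartree equation
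\begin{equation}\label{eq:H}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
=V(t,x)\psi^\eps+\lambda\eps^\alpha\big(K*|\psi^\eps|^2\big)\psi^\eps,
\quad t\ge0,\ x\in\R^d,
\end{equation}
where $K(x)=|x|^{-\gamma}$ and $0<\gamma<\min(2,d)$. The case $d=3$, $\gamma=1$ is the Schr\"odinger--Poisson system. The initial datum is a coherent state,
\begin{equation}\label{eq:ci}
\psi^\eps(0,x)=\eps^{-d/4}a\Big(\frac{x-q_0}{\sqrt\eps}\Big)e^{ip_0\cdot(x-q_0)/\eps},
\quad a\in\Sch(\R^d),\quad \|a\|_{L^2}=1 .
\end{equation}

\begin{hyp}\label{hyp:V}
$V=V_0+V_1$, where $V_0$ and $V_1$ are smooth and real-valued, $V_0$ is a polynomial of degree at most two in $x$ with bounded coefficients, and $\d_x^\beta V_1\in L^\infty(\R_+\times\R^d)$ for $|\beta|\ge1$. We fix $\omega\ge0$ such that $\nabla^2V\le\omega^2I$.
\end{hyp}

For fixed $\eps$ the problem is $L^2$-subcritical. It has a unique global solution, which conserves mass and remains in $\Sch(\R^d)$; see \cite{Fu,CC}. Let $\mathcal F_t$ be the Hamiltonian flow of $|\xi|^2/2+V$, and set $(q(t),p(t))=\mathcal F_t(q_0,p_0)$.

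\subsection{The supercritical regime}

Cao and Carles \cite{CC} showed that the critical exponent is $\alpha_c=1+\gamma/2$. For $\alpha\ge\alpha_c$, the solution remains a wave packet of width $\sqrt\eps$ centered at $(q(t),p(t))$. Its envelope solves a linear equation if $\alpha>\alpha_c$, and a Hartree equation if $\alpha=\alpha_c$. For \emph{smooth} kernels, the wave packet structure survives below the critical exponent \cite{APPP,CC}, even for several interacting packets \cite{Ca}. For homogeneous kernels, the description of the dynamics when $\alpha<\alpha_c$ is stated as an open question in \cite{Ca}, including at the formal level.

From now on $\alpha<\alpha_c$. The two relevant parameters are
\begin{equation}\label{eq:param}
\delta=\eps^{(2\alpha-\gamma)/4},\qquad
h=\frac{\sqrt\eps}{\delta}=\eps^{(\alpha_c-\alpha)/2}\longrightarrow0 .
\end{equation}
The interaction energy of \eqref{eq:ci} is of order $\delta^2$. If it is released, it produces velocities of order $\delta$, and the packet doubles in size in a time of order $h$.

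\subsection{Arbitrary profiles: the explosion}

Let $W^\eps[\psi]$ be the Wigner transform of $\psi$ at scale $\eps$. We observe it at scale $\delta$ around the classical trajectory: for $g\in\Sch(\R^{2d})$, set
\[
\<w^\eps(t),g\>=\iint g\Big(\frac{x-q(t)}\delta,\frac{\xi-p(t)}\delta\Big)W^\eps[\psi^\eps(t)](x,\xi)\,dx\,d\xi .
\]
In the same coordinates, the trajectories issued from $q_0$ are
\[
Z^\eps(t,v)=\delta^{-1}\big(\mathcal F_t(q_0,p_0+\delta v)-\mathcal F_t(q_0,p_0)\big),\quad v\in\R^d.
\]
We write $I(\rho)=\iint K(x-y)\,d\rho(x)\,d\rho(y)$.

\begin{theorem}\label{theo:cloud}
Let $d\ge1$, $\lambda>0$, $\alpha<\alpha_c$ and $0<T<\pi/\omega$. For small $\eps$, there are probability measures $\mu^\eps$ on $\R^d$, with $\int|v|^2d\mu^\eps+I(\mu^\eps)\lesssim1$, such that for all $g\in\Sch(\R^{2d})$ and $h\le t\le T$,
\begin{equation}\label{eq:cloud}
\Big|\<w^\eps(t),g\>-\int g\big(Z^\eps(t,v)\big)\,d\mu^\eps(v)\Big|\le C_g\Big(\frac ht\Big)^{\gamma/2}.
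\end{equation}
On the same time interval,
\begin{equation}\label{eq:width}
\frac1t\|(x-q)\psi^\eps\|_{L^2}+\|(-i\eps\nabla-p)\psi^\eps\|_{L^2}\lesssim\delta,
\qquad I\big(|\psi^\eps|^2\big)\lesssim(\delta t)^{-\gamma}.
\end{equation}
\end{theorem}

So the width of the solution is of order $\delta t$, from above and from below. For $t\gg h$, every ball of radius $\O(\sqrt\eps)$ carries a vanishing mass, and no envelope description can hold. If $\alpha>\gamma/2$, the Wigner measure of $\psi^\eps(t)$ is still the Dirac mass at $(q(t),p(t))$. If $\alpha=\gamma/2$, it spreads instantly along the Lagrangian manifold $\mathcal F_t(\{q_0\}\times\R^d)$, and has no atom.

\subsection{The law of the explosion}

It remains to compute the limit of $\mu^\eps$, which is decided during the initial layer $t=\O(h)$. Set $\rho_0=|a(b)|^2db$. We say that a measure $\rho$ satisfies $(M_\beta)$ if
\[
\rho(\R^d)\le A,\qquad \rho(B(x,r))\le Ar^\beta\quad\text{for all }x\in\R^d,\ 0<r\le1,
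\]
for some constant $A$. For a family of measures, $A$ is required to be uniform. Let $C_0^2$ be the space of functions which vanish at infinity together with their first two derivatives.

\begin{definition}\label{def:cold}
Let $S_0\in\Sch(\R^d;\R)$. A \emph{cold solution} on $[0,T]$ is a pair $(Y,\Phi)$, with $\Phi\in C([0,T];C^2_0)$, such that
\begin{equation}\label{eq:cold}
\left\{
\begin{aligned}
&\ddot Y(t,b)=-\nabla\Phi(t,Y(t,b)),\qquad Y(0,b)=b,\quad \dot Y(0,b)=\nabla S_0(b),\\
&\Phi(t)=\lambda K*\rho_t,\qquad \rho_t=Y(t)_\#\rho_0,
\end{aligned}
\right.
\end{equation}
and such that the measures $\rho_t$ satisfy $(M_\beta)$ for some $\beta>\gamma+2$. It has \emph{rank at least $k$} if $\operatorname{rank}\d_bY(t,b)\ge k$ on $[0,T]\times\R^d$.
\end{definition}

The measure $(Y,\dot Y)(t)_\#\rho_0$ solves the Vlasov equation. We do not require $Y(t,\cdot)$ to be injective. For $n\le d$, we let $O(n)$ act on the first component of $x=(x',x'')\in\R^n\times\R^{d-n}$.

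\begin{theorem}\label{theo:law}
Let $\lambda>0$ and $\alpha<\alpha_c$. Suppose that one of the following holds.
\begin{enumerate}
\item $|a|$ is $O(n)$-invariant, and $n>2\gamma+3$.
\item $a$ is $O(n)$-invariant, $V_1=0$, $\nabla^2V_0(t)$ commutes with $O(n)$, and $n>\gamma+3$.
\end{enumerate}
Then \eqref{eq:cold} with $S_0=0$ has a unique global cold solution, and $Y(\tau,\cdot)/\tau$ converges in $L^2(\rho_0)$ to a limit $v_\infty$ as $\tau\to\infty$. The measures constructed in Theorem~\ref{theo:cloud} satisfy
\[
\mu^\eps\rightharpoonup\mu:=(v_\infty)_\#\rho_0\quad\text{as }\eps\to0,
\qquad \int|v|^2d\mu=\lambda I(\rho_0).
\]
\end{theorem}

The law $\mu$ depends neither on $V$, nor on $\alpha$, nor on the phase of $a$. In case (1), no symmetry is assumed on $V$, so $\psi^\eps$ has none. For the standard Gaussian profile, case (1) covers a range of $\gamma$ in each dimension $d\ge4$, and all $\gamma\in(0,2)$ if $d\ge7$. Case (2) includes $V=0$, and covers all $\gamma\in(0,2)$ if $d\ge5$.

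\subsection{The semiclassical limit through caustics}

For a Gaussian profile, the flow $Y$ always develops caustics (Remark~\ref{rem:caustic}), so WKB analysis cannot prove Theorem~\ref{theo:law}. We deduce it from a general result on
\begin{equation}\label{eq:wkb}
ih\d_t\varphi^h+\frac{h^2}2\Delta\varphi^h=R^h\varphi^h+\lambda\big(K*|\varphi^h|^2\big)\varphi^h,
\qquad \varphi^h(0)=ae^{iS_0/h}.
\end{equation}
The small potential $R^h$ may be zero. In our application, it is what remains of $V$ in the initial layer.

\begin{hyp}\label{hyp:R}
$R^h$ is smooth and real-valued, and
\[
\nabla R^h(t,x)=h\Big(M^h(t)x+\nu^{-1}\big(G^h(t,\nu x)-G^h(t,0)\big)\Big),\qquad \nu=\nu(h)\in(0,1],
\]
where $M^h$, $G^h$ and each $x$-derivative of $G^h$ are bounded, uniformly in $h$.
\end{hyp}

\begin{theorem}\label{theo:wkb}
Let $\lambda\in\R$, and let $(Y,\Phi)$ be a cold solution on $[0,T]$ of rank at least $k$, with $k>2\gamma+2$. Then, as $h\to0$ and uniformly on $[0,T]$,
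\[
W^h[\varphi^h(t)]\rightharpoonup(Y,\dot Y)(t)_\#\rho_0,\qquad
|\varphi^h(t)|^2\rightharpoonup\rho_t,
\]
and $\lambda\nabla K*|\varphi^h(t)|^2\to\nabla\Phi(t)$ in $W^{1,\infty}(\R^d)$.

The assumption holds for every $T>0$ if $\lambda>0$, $|a|$ and $S_0$ are $O(n)$-invariant with $n>2\gamma+3$, and $x'\cdot\nabla_{x'}S_0\ge0$.
\end{theorem}

The first part involves no symmetry, smallness or genericity. A cold solution of rank at least $k>\gamma+2$ on $[0,T]$ extends beyond $T$ with the same rank (Proposition~\ref{prop:cold}). Hence, for either sign of $\lambda$, the limit holds past any first caustic of corank less than $d-2-2\gamma$, however degenerate.

\subsection{Comments}

\subsubsection*{The results}
Theorems~\ref{theo:cloud} and \ref{theo:law} answer the question of \cite{Ca} in the repulsive case, at the level of Wigner transforms. The answer is not complete. In dimension $d\le3$, and in particular for the Schr\"odinger--Poisson system, only Theorem~\ref{theo:cloud} applies, and we do not know whether $\mu^\eps$ has a single limit point. The same is true for profiles without symmetry. We do not treat the collapse of an attractive packet, nor the refocusing of the cloud, which the condition $T<\pi/\omega$ excludes. We do not claim that the threshold $k>2\gamma+2$ is optimal.

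\subsubsection*{Comparison with related works}
Athanassoulis \cite{At} proved, for $V=0$ and other nonlinearities, that the Wigner measure of certain strongly nonlinear wave packets remains a Dirac mass. Theorem~\ref{theo:cloud} resolves the structure inside such a Dirac mass. Its proof combines two known tools: the modulated energy, as in \cite{Zh}, and the pseudo-conformal law, as in \cite{DR,CCH}.

For pure states and a coupling of order one, Lions and Paul \cite{LP} derived the Vlasov equation for all time when the force $\nabla K$ is continuous. Zhang, Zheng and Mauser \cite{ZZM} treated the one-dimensional Poisson force, which is bounded, along subsequences. For unbounded kernels, the published results known to us concern either mixed states with a bounded limiting density in phase space \cite{LP,LS}, or WKB states before the first caustic \cite{Zh,CM,Ma1}; see also \cite{BEH} for mixtures of WKB states. Masaki \cite{Ma2} reaches large times by selecting data which have no caustic. The caustics in a Coulomb explosion are known in physics as shock shells \cite{KDS}.

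The new ingredient is Proposition~\ref{prop:morrey}, which bounds the mass of $\varphi^h$ in balls of \emph{every} radius, for potentials of limited regularity. Its proof uses the calculus of functions of commuting self-adjoint operators \cite{NP}, of which we prove the version needed, and an iteration over scales in the manner of Campanato. Commutator bounds which are uniform in $h$ were used for smooth kernels in \cite{GPP}. On the classical side, we use Dobrushin's argument \cite{Do} in the uniform norm, as in \cite{HJ}.

\subsubsection*{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and for the operator norm, $\<x\>=(1+|x|^2)^{1/2}$, and $\pp=-ih\nabla$. The Weyl quantization at scale $h$ is denoted by $\Op$. The norm of the H\"older space $C^s$ includes the supremum norm. The constants implicit in $\lesssim$ do not depend on $\eps$ or $h$.

\section{Formal derivation}\label{sec:formal}

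The two changes of unknown below are exact. Let $S(t)=\int_0^t(|p|^2/2-V(s,q))\,ds$, and write
\[
\psi^\eps(t,x)=\delta^{-d/2}u\Big(t,\frac{x-q(t)}\delta\Big)e^{i(S(t)+p(t)\cdot(x-q(t)))/\eps}.
\]
By \eqref{eq:param}, $w^\eps(t)=W^{h^2}[u(t)]$, and
\begin{equation}\label{eq:outer}
ih^2\d_tu+\frac{h^4}2\Delta u=V^\delta u+\lambda h^\gamma(K*|u|^2)u,\qquad u(0,z)=h^{-d/2}a(z/h),
\end{equation}
where $V^\delta(t,z)=\delta^{-2}\big(V(t,q+\delta z)-V(t,q)-\delta z\cdot\nabla V(t,q)\big)$. Once $u$ has spread to distances of order one, the nonlinear force is $\O(h^\gamma)$. We then expect transport along the rays issued from $z=0$.

The initial layer is described by $\varphi^h(\tau,y)=h^{d/2}u(h\tau,hy)$. This function solves \eqref{eq:wkb} in the variables $(\tau,y)$, with $S_0=0$ and $R^h(\tau,y)=V^\delta(h\tau,hy)$. With $t=h\tau$,
\[
\nabla R^h(\tau,y)=h^2\Big(\nabla^2V_0(t)y+\eps^{-1/2}\big(\nabla V_1(t,q+\sqrt\eps y)-\nabla V_1(t,q)\big)\Big),
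\]
so Assumption~\ref{hyp:R} holds with $\nu=\sqrt\eps$. The layer is thus a second semiclassical problem, with Planck constant $h$ and coupling of order one. Matching $\tau\to\infty$ with $t\to0$ gives the formula for $\mu$.

Although $R^h$ is small, it cannot simply be dropped: the $L^2$ stability estimate for \eqref{eq:wkb} loses a factor which is exponentially large in $1/h$.

\section{Analysis of the outer region}\label{sec:outer}

In this section we prove Theorem~\ref{theo:cloud}. Write $Z^\eps=(z,\dot z)$, so that $\ddot z=-\nabla V^\delta(t,z)$, $z(0)=0$ and $\dot z(0)=v$.

\begin{lemma}\label{lem:rays}
For $0<t\le T$, the map $z(t,\cdot)$ is a diffeomorphism of $\R^d$. Let $\Lambda(t,\cdot)$ be its inverse. There is a solution $\Theta$ of $\d_t\Theta+|\nabla\Theta|^2/2+V^\delta=0$ such that $\dot z=\nabla\Theta(t,z)$. Uniformly in $\delta$,
\begin{gather*}
|\d_vz|\lesssim t,\qquad|\d_v\dot z|\lesssim1,\qquad|\nabla\Lambda|\lesssim1/t,\qquad|\Lambda(t,z)-z/t|\lesssim t|z|,\\
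|\nabla^2\Theta-I/t|\lesssim t,\qquad|\nabla^4\Theta|\lesssim\delta^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $B=\d_vz$ solves $\ddot B=-\nabla^2V^\delta B$, with $B(0)=0$ and $\dot B(0)=I$. Hence $B=tI+\O(t^3)$ and $\dot B=I+\O(t^2)$. For a unit vector $e$, the function $f=|Be|$ satisfies $\ddot f\ge-\omega^2f$ while it is positive. Sturm's comparison theorem gives $f(t)\ge\omega^{-1}\sin(\omega t)$, so $|B^{-1}|\lesssim1/t$ on $(0,T]$. By Hadamard's theorem, $z(t,\cdot)$ is a diffeomorphism.

Take for $\Theta$ the action along the rays. Then $\nabla^2\Theta=\dot BB^{-1}$, which gives all the bounds except the last one. Since $|\nabla^{2+j}V^\delta|\lesssim\delta^j$, differentiating the equation for $B$ yields $|\d_v^jB|+t|\d_v^j\dot B|\lesssim\delta^jt^{j+3}$ for $j=1,2$. The chain rule then gives $|\nabla^4\Theta|\lesssim\delta^2t$.
\end{proof}

\subsection{The modulated energy}
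Let $\rho=|u|^2$, $\mathcal D=-ih^2\nabla-\nabla\Theta$, and
\[
E(t)=\frac12\|\mathcal Du\|^2+\frac{\lambda h^\gamma}2I(\rho).
\]
We first check that $E(h)\lesssim1$. We have
\begin{equation}\label{eq:innerenergy}
\frac d{d\tau}\Big(\frac12\|\pp\varphi^h\|^2+\frac\lambda2I(|\varphi^h|^2)\Big)=-\RE\<\pp\varphi^h,\nabla R^h\varphi^h\>,
\qquad \frac d{d\tau}\|y\varphi^h\|\le\|\pp\varphi^h\|.
\end{equation}
Since $\lambda>0$ and $|\nabla R^h|\lesssim|y|$, these quantities are bounded on bounded intervals of $\tau$. Taking $\tau=1$ and using $|\nabla\Theta|\lesssim|z|/t$, we get $E(h)\lesssim1$.

The function $\tilde u=ue^{-i\Theta/h^2}$ solves
\[
\d_t\tilde u+\nabla\Theta\cdot\nabla\tilde u+\frac12\tilde u\Delta\Theta=\frac{ih^2}2\Delta\tilde u-i\lambda h^{\gamma-2}(K*\rho)\tilde u .
\]
The right hand side conserves $E$, so only the transport terms contribute to its derivative:
\begin{align*}
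\dot E={}&-\RE\<\mathcal Du,\nabla^2\Theta\,\mathcal Du\>+\frac{h^4}4\int\rho\,\Delta^2\Theta\\
&+\frac{\lambda h^\gamma}2\iint\big(\nabla\Theta(z)-\nabla\Theta(z')\big)\cdot\nabla K(z-z')\rho(z)\rho(z')\,dz\,dz' .
\end{align*}
We use Lemma~\ref{lem:rays}, the identity $z\cdot\nabla K=-\gamma K$, and $\gamma<2$. As $h^4\delta^2=h^2\eps$, we find $\dot E\le(-\gamma/t+Ct)E+Ch^2$. Therefore
\begin{equation}\label{eq:decay}
E(t)\lesssim(h/t)^\gamma,\qquad h\le t\le T.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:cloud}}
Set $\mu_t^\eps=\Lambda(t)_\#\rho(t)$ and $\mu^\eps=\mu^\eps_T$. Since $\d_t\Lambda+\nabla\Theta\cdot\nabla\Lambda=0$, the continuity equation gives
\[
\frac d{dt}\int f\,d\mu_t^\eps=\int\nabla(f\circ\Lambda)\cdot\RE(\bar u\,\mathcal Du).
\]
For Lipschitz $f$, the right hand side is $\O\big(\|\nabla f\|_{L^\infty}t^{-1}(h/t)^{\gamma/2}\big)$. Hence
\begin{equation}\label{eq:cauchy}
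\Big|\int f\,d\mu^\eps-\int f\,d\mu_t^\eps\Big|\lesssim\|\nabla f\|_{L^\infty}(h/t)^{\gamma/2},\qquad h\le t\le T.
\end{equation}
With $f=|v|^2$, we obtain $\frac d{dt}\|\Lambda u\|\lesssim t^{-1}(h/t)^{\gamma/2}$, so $\|\Lambda u\|\lesssim1$ on $[h,T]$. Moreover $I(\mu^\eps_t)\lesssim t^\gamma I(\rho)\lesssim1$, by $|\d_vz|\lesssim t$ and \eqref{eq:decay}. This proves the bounds on $\mu^\eps$. It also proves \eqref{eq:width}, because $|z|/t+|\nabla\Theta|\lesssim|\Lambda|$.

Finally, for $\xi,\eta\in\R^d$, Duhamel's formula yields
\[
\big\|\big(e^{i\xi\cdot z+h^2\eta\cdot\nabla}-e^{i\xi\cdot z+i\eta\cdot\nabla\Theta}\big)u\big\|
\lesssim|\eta|\Big(\|\mathcal Du\|+h^2|\xi|+\frac{h^2}t|\eta|\Big).
\]
Integrating against $\hat g$, we see that $\<w^\eps(t),g\>$ differs by $\O((h/t)^{\gamma/2})$ from
\[
\int g(z,\nabla\Theta)\rho\,dz=\int g(Z^\eps(t,v))\,d\mu_t^\eps(v).
\]
The map $Z^\eps(t,\cdot)$ is uniformly Lipschitz, so \eqref{eq:cloud} follows from \eqref{eq:cauchy}. \qed

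\section{The limit equation in the initial layer}\label{sec:classical}

In Sections~\ref{sec:classical} to \ref{sec:boot}, the variables in \eqref{eq:wkb} are denoted by $(t,x)$.

Let $\rho$ satisfy $(M_\beta)$ with constant $A$ and $\beta>\gamma+2$. The part of $K$ supported in $|x|\simeq r\le1$ contributes $\O(Ar^{\beta-\gamma-j})$ to $\nabla^j(K*\rho)$. Summing over dyadic $r$, we get
\begin{equation}\label{eq:pot}
\sup_x\int\frac{d\rho(y)}{|x-y|^{\gamma+2}}+\|K*\rho\|_{C^{2+\theta}}\lesssim A,\qquad0<\theta<\beta-\gamma-2 .
\end{equation}
The same decomposition shows that $K$ can be replaced by a function in $C_c^\infty$, up to an error in $K*\rho$ which is arbitrarily small in $C^2$. So $K*\rho\in C^2_0$, and for fixed $A$ it depends continuously on $\rho$ for the weak topology. Also, for any two maps $Y$ and $\tilde Y$,
\begin{equation}\label{eq:lip}
\big|\nabla K*(Y_\#\rho_0-\tilde Y_\#\rho_0)\big|(x)\lesssim\int\big(|x-Y|^{-\gamma-2}+|x-\tilde Y|^{-\gamma-2}\big)|Y-\tilde Y|\,d\rho_0 .
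\end{equation}
We denote by $s_k(J)$ the $k$-th largest singular value of a matrix $J$.

\begin{lemma}\label{lem:rank}
Let $Y\in C^1(\R^d;\R^d)$. Suppose that on each cube of side $\ell$, $\d_bY$ stays within $c/2$ of some matrix $J$ with $s_k(J)\ge c$. Then $Y_\#(\<b\>\rho_0)$ satisfies $(M_k)$, with a constant depending only on $\ell$, $c$ and $a$.
\end{lemma}

\begin{proof}
In a given cube, choose a $k$-dimensional subspace on which $|Je|\ge c|e|$. On each slice parallel to it, $|Y(b)-Y(\tilde b)|\ge\frac c2|b-\tilde b|$. By Fubini's theorem, the preimage of a ball of radius $r$ meets the cube in a set of measure $\O(r^k)$. Now sum over a tiling, using the decay of $a$.
\end{proof}

For a cold solution, $\d_bY$ is continuous and tends to $I$ as $|b|\to\infty$, uniformly on $[0,T]$. If the rank is at least $k$, then $s_k(\d_bY)$ has a positive lower bound. Lemma~\ref{lem:rank} therefore applies to $Y(t)$, and to every map whose Jacobian is uniformly close enough to $\d_bY(t)$, with uniform constants.

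\begin{proposition}\label{prop:cold}
\begin{enumerate}
\item There is at most one cold solution on $[0,T]$.
\item A cold solution of rank at least $k>\gamma+2$ on $[0,T]$, with $T\ge0$, extends to a longer interval with rank at least $k$.
\item Let $\lambda>0$ and $n>\gamma+3$. If $|a|$ and $S_0$ are $O(n)$-invariant and $x'\cdot\nabla_{x'}S_0\ge0$, there is a global cold solution, of rank at least $n-1$.
\item If in addition $S_0=0$, then $Y(t)/t$ and $\dot Y(t)$ converge in $L^2(\rho_0)$ to the same limit $v_\infty$, and $\int|v_\infty|^2d\rho_0=\lambda I(\rho_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a potential $\Phi$, let $Y$ solve the first line of \eqref{eq:cold}, and set $\Gamma\Phi=\lambda K*Y_\#\rho_0$. Consider potentials which are bounded in $C^2$, and whose densities $Y_\#\rho_0$ satisfy $(M_\beta)$ with $\beta>\gamma+2$. For these, \eqref{eq:pot}, \eqref{eq:lip} and Gronwall's lemma give
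\[
\|\nabla(\Gamma\Phi-\Gamma\tilde\Phi)(t)\|_{L^\infty}\lesssim\|(Y-\tilde Y)(t)\|_{L^\infty}\lesssim\int_0^t\|\nabla(\Phi-\tilde\Phi)(s)\|_{L^\infty}ds .
\]
This proves (1). It also shows that the iterates of $\Gamma$ converge to a cold solution as soon as their densities satisfy a uniform bound $(M_\beta)$.

(2) Consider the extensions of $\Phi$ to $[T,T+\eta]$ which are bounded by $A$ in $C^2$. If $\eta$ is small in terms of $A$, their Jacobians $\d_bY(t)$ are uniformly close to $\d_bY(T)$. By Lemma~\ref{lem:rank}, $(M_k)$ holds with a constant independent of $A$. For large $A$, this set of extensions is thus invariant under $\Gamma$.

(3) Consider weakly continuous families of $O(n)$-invariant probability measures such that
\begin{equation}\label{eq:class}
\rho_t(\{|x'|\le r\})\le\rho_0(\{|x'|\le r\})\quad\text{for all }r>0 .
\end{equation}
The right hand side is $\O(\min(1,r^n))$. If $|x'|\le2r$, then $\rho_t(B(x,r))\lesssim r^n$. Otherwise, invariance gives
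\[
\rho_t(B(x,r))\lesssim(r/|x'|)^{n-1}\min(1,|x'|^n)\le r^{n-1}.
\]
So $(M_{n-1})$ holds, with a constant depending only on $a$.

Since $n\ge\gamma+2$, the kernel $K$ is superharmonic in $x'$. Hence $\Phi=\lambda K*\rho_t$ is superharmonic and radial in $x'$, so it is nonincreasing in $|x'|$. The $x'$-component of the corresponding flow is therefore $m(t,b)b'$, with $m\ge1$. It follows that $Y(t)_\#\rho_0$ satisfies \eqref{eq:class} again, and the iteration converges on every time interval. If $b'\ne0$ and $e\in\R^n$ is orthogonal to $b'$, equivariance gives $\d_bY\,e=me$. Thus $s_{n-1}(\d_bY)\ge1$, and this extends to $b'=0$ by continuity.

(4) We have $\lambda\frac d{dt}I(\rho_t)=2\int\dot Y\cdot\nabla\Phi(Y)\,d\rho_0$ and $2\int Y\cdot\nabla\Phi(Y)\,d\rho_0=-\gamma\lambda I(\rho_t)$. Hence $\int|\dot Y|^2d\rho_0+\lambda I(\rho_t)$ is constant, and
\[
\frac d{dt}\Big(\int|t\dot Y-Y|^2d\rho_0+\lambda t^2I(\rho_t)\Big)=(2-\gamma)\lambda tI(\rho_t).
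\]
The quantity in parentheses is then $\O(t^{2-\gamma})$ for $t\ge1$. So $I(\rho_t)\to0$, $\dot Y-Y/t\to0$ in $L^2(\rho_0)$, and $\d_t(Y/t)=\O(t^{-1-\gamma/2})$ in $L^2(\rho_0)$. The claim follows.
\end{proof}

\begin{remark}\label{rem:caustic}
In (4), suppose that $n=d$ and that $a$ has unbounded support. Radial symmetry gives $|\nabla\Phi(t,x)|\lesssim|x|^{-\gamma-1}$. Since the trajectories move outward, $|\dot Y(t,b)|^2\lesssim|b|^{-\gamma}$. As $v_\infty\not\equiv0$, some inner shells overtake distant ones. So caustics always form.
\end{remark}

\section{Convergence through caustics: scheme of the proof}\label{sec:scheme}

\subsection{A linear non-concentration estimate}

The stability argument above needs the bound $(M_\beta)$ for both densities. We therefore need it for $|\varphi^h|^2$, at all scales and uniformly in $h$. Past a caustic the self-consistent potential has limited regularity, so the estimate must hold for such potentials.

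In this section and the next, $\theta>0$ is not an integer, and $\Phi\in C([0,T];C^{2+\theta})$ is any real potential, possibly depending on $h$, such that $\|\nabla\Phi(t)\|_{C^{1+\theta}}\le A$. Set $\Psi=\Phi+R^h$. Let $U(t)$ be the unitary operator which maps $v$ to the solution of
\[
ih\d_t\varphi=(\pp^2/2+\Psi)\varphi,\qquad\varphi(0)=ve^{iS_0/h}.
\]
Let $Y(t,b)$ be the classical trajectory in the potential $\Psi$ with data $(b,\nabla S_0(b))$.

\begin{proposition}\label{prop:morrey}
Let $0<\sigma<\min(k/2,1+\theta)$. Suppose that for some $t\in[0,T]$, we have $s_k(\d_bY(t,b))\ge c_0>0$ for all $b$. Then
\[
\|U(t)a\|_{L^2(B(x_0,r))}\le Cr^\sigma\quad\text{for all }x_0\in\R^d,\ r>0,\ h\le h_0 .
\]
The constants $C$ and $h_0>0$ depend on $\Phi$ and $t$ only through $A$, $c_0$ and an upper bound for $T$.
\end{proposition}

By \eqref{eq:pot}, this bound returns more regularity than it consumes if $2\sigma>\gamma+2+\theta$. Such a $\sigma$ exists when $\gamma<\theta<k-\gamma-2$. This is the origin of the condition $k>2\gamma+2$.

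We prove the proposition in the Heisenberg picture, where the state is the fixed smooth function $a(b)$. The observables $X=U^*xU$ and $P=U^*\pp U$ solve
\begin{equation}\label{eq:heis}
\dot X=P,\qquad\dot P=-\nabla\Psi(t,X),\qquad X(0)=b,\quad P(0)=\pp+\nabla S_0(b).
\end{equation}
These equations contain no factor $1/h$. The components of $X(t)$ commute, so functions of $X(t)$ are defined by the spectral theorem. For an operator $B$ and $y\in\R^d$, set
\[
B^y=e^{y\cdot\nabla}Be^{-y\cdot\nabla},\qquad D_yB=B^y-B,\qquad
|B|_j=\sup_{y_1,\dots,y_j\ne0}\frac{\|D_{y_1}\cdots D_{y_j}B\|}{|y_1|\cdots|y_j|}.
\]

\subsection{Functions of commuting operators}

\begin{lemma}\label{lem:calc}
Let $F$ be bounded with all its derivatives, and let $L>0$. Let $X$ and $\tilde X$ each be a $d$-tuple of commuting self-adjoint operators, with $X-\tilde X$ bounded. Then
\begin{equation}\label{eq:oplip}
\|F(LX)-F(L\tilde X)\|\lesssim L\|X-\tilde X\|.
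\end{equation}
If all the operators $D_yX$ are bounded, then
\begin{equation}\label{eq:faa}
\|D_{y_1}\cdots D_{y_j}F(LX)\|\lesssim\sum_\pi L^{|\pi|}\prod_{\mathcal I\in\pi}\Big\|\Big(\prod_{i\in \mathcal I}D_{y_i}\Big)X\Big\|,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. The constants are bounded by $C_j\|F\|_{C^N}$ for some $N=N(j,d)$.
\end{lemma}

\begin{proof}
By scaling we take $L=1$. We claim that
\begin{equation}\label{eq:rep}
F(x)-F(\tilde x)=\sum_{i=1}^d(x_i-\tilde x_i)\int f_{i,\zeta}(x)g_{i,\zeta}(\tilde x)\,d\zeta,
\end{equation}
where for each $m$, $\int\|f_{i,\zeta}\|_{C^m}\|g_{i,\zeta}\|_{C^m}d\zeta$ is bounded by some norm $\|F\|_{C^N}$.

Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put $z=x-\tilde x$. First,
\[
\chi(z)\big(F(x)-F(\tilde x)\big)=\sum_iz_iH_i(x,z),\qquad H_i(x,z)=\chi(z)\int_0^1\d_iF(x-sz)\,ds .
\]
Fourier inversion in $z$ writes $H_i$ as an integral in $\xi$ of the products $\hat H_i(x,\xi)e^{i\xi\cdot x}\cdot e^{-i\xi\cdot\tilde x}$, and $\hat H_i$ decays rapidly in $\xi$. Second, $1-\chi(z)=\sum z_ik_i(z)$, with $k_i=(1-\chi)z_i/|z|^2$. This is a symbol of order $-1$, so $\<\xi\>^m\hat k_i\in L^1$ for all $m$. Fourier inversion puts $F(x)k_i(z)$ and $k_i(z)F(\tilde x)$ in the required form. This proves \eqref{eq:rep}.

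We deduce that
\[
F(X)-F(\tilde X)=\sum_i\int f_{i,\zeta}(X)(X_i-\tilde X_i)g_{i,\zeta}(\tilde X)\,d\zeta .
\]
Indeed, let $v$ and $\tilde v$ have compact spectral support for $X$ and $\tilde X$ respectively. The bilinear form $(f,g)\mapsto\<v,f(X)g(\tilde X)\tilde v\>$ defines a compactly supported distribution in $(x,\tilde x)$, which we apply to \eqref{eq:rep}. This gives \eqref{eq:oplip}.

For \eqref{eq:faa}, use the last formula for the pair $(X^{y_1},X)$, and apply $D_{y_2}\cdots D_{y_j}$ with the rule $D_y(BB')=(D_yB)B'^y+BD_yB'$. Conjugation by translations preserves norms, so induction on $j$ concludes.
\end{proof}

\subsection{Regularity of the position operator}

For dyadic $L\ge1$, let $\Phi_L$ be a smooth truncation of $\Phi$ to frequencies $\O(L)$. Let $X_L,P_L$ be the operators associated with $\Psi_L=\Phi_L+R^h$. Let $Y_L(t,b,\xi)$ be the classical trajectory in $\Psi_L$ with data $(b,\xi+\nabla S_0(b))$, and set $J_L=\d_bY_L$.

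\begin{lemma}\label{lem:X}
There is $\kappa>0$ such that, uniformly on $[0,T]$,
\begin{align}
&\|X-X_L\|+\|P-P_L\|\lesssim L^{-1-\theta},\label{eq:X1}\\
&|X|_1\lesssim1,\qquad\|e^{-i\eta\cdot b}Xe^{i\eta\cdot b}-X\|\lesssim h|\eta|,\label{eq:X2}\\
&|X_L|_j\le C_j\big(1+L^{j-1-\theta}\big),\quad j\ge1,\label{eq:X3}\\
&\|D_yX-\Op(J_L)y\|\le\big(CL^{-\kappa}+C_L(h+|y|)\big)|y|.\label{eq:X4}
\end{align}
\end{lemma}

\begin{proof}
For fixed $h$, $\nabla\Psi$ is the sum of a linear function and a bounded one. By \eqref{eq:heis}, $X$ and $P$ are then linear in $(b,\pp)$ up to bounded operators, and their linear parts do not depend on $\Phi$. So all the differences below are bounded operators, and Gronwall's lemma may be applied to their norms.

Write $\nabla\Phi=\nabla\Phi_1+\sum_L\nabla(\Phi_{2L}-\Phi_L)$. Each term of the sum has the form $L^{-1-\theta}F(Lx)$, with $F$ uniformly bounded in every $C^N$. Apply Lemma~\ref{lem:calc} to each term, and to $G^h$ at scale $\nu$. We find that the forces $\nabla\Psi$ and $\nabla\Psi_L$ are uniformly Lipschitz, in operator norm, as functions of a commuting tuple.

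Now \eqref{eq:X1} follows from \eqref{eq:heis} and $\|\nabla(\Phi-\Phi_L)\|_{L^\infty}\lesssim L^{-1-\theta}$. Conjugation by $e^{y\cdot\nabla}$, or by $e^{-i\eta\cdot b}$, preserves the equations in \eqref{eq:heis} and changes the data by $\O(|y|)$, or by $\O(h|\eta|)$. This gives \eqref{eq:X2}, and \eqref{eq:X3} for $j=1$.

For $j\ge2$, apply $D_{y_1}\cdots D_{y_j}$ to the equations for $(X_L,P_L)$, and use \eqref{eq:faa}. The partition with one block gives a term which is linear in the unknown, with a bounded coefficient. By induction, a partition with $m\ge2$ blocks, of sizes $j_1,\dots,j_m$, contributes at most $C|y_1|\cdots|y_j|$ times
\[
L^{(m-1-\theta)_+}\prod_iL^{(j_i-1-\theta)_+}\le L^{(j-1-\theta)_+}.
\]
The inequality holds because $(m-1)+\sum(j_i-1)=j-1$. This proves \eqref{eq:X3}.

For \eqref{eq:X4} we use Landau's inequality $|B|_1\lesssim(\|B\|\,|B|_2)^{1/2}$, applied to matrix elements of $B^y$. With $B=X_{2L}-X_L$, the bounds \eqref{eq:X1} and \eqref{eq:X3} give $|B|_1\lesssim L^{-\kappa}$, where $\kappa=\min(\theta,(1+\theta)/2)$. By summation, $|X-X_L|_1\lesssim L^{-\kappa}$.

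For fixed $L$, all derivatives of $\Psi_L$ of order at least two are bounded uniformly in $h$. The same is then true for the derivatives of $Y_L$ of order at least one. Egorov's theorem (see \cite{BR}) gives $\|X_L-\Op(Y_L)\|\le C_Lh^2$. Indeed, the remainder in the Moyal bracket involves only derivatives of order at least three, so the Calder\'on--Vaillancourt theorem applies to it. The factor $e^{iS_0/h}$ is treated as the propagator of the Hamiltonian $-S_0$. Landau's inequality now gives $|X_L-\Op(Y_L)|_1\le C_Lh$. Finally, $D_y\Op(Y_L)=\Op(J_L)y+\O(C_L|y|^2)$ by Taylor's formula.
\end{proof}

We also need a standard propagation bound. For $c\in\{h,1\}$, let $\mathcal H_c^s$ be the domain of $(1+\pp^2+c^2|x|^2)^{s/2}$. Its norm is uniformly equivalent to $\|\<\pp\>^sv\|+\|\<cx\>^sv\|$.

\begin{lemma}\label{lem:sob}
For $0\le s\le\lfloor2+\theta\rfloor$, the operators $U(t)^{\pm1}$ are uniformly bounded on $\mathcal H_c^s$.
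\end{lemma}

\begin{proof}
Let $N=\lfloor2+\theta\rfloor$. We have $|\nabla\Psi|\lesssim\<cx\>$, and $\nabla^j\Psi$ is bounded for $2\le j\le N$. Take a monomial of degree at most $N$ in $cx$ and $\pp$. Its commutator with $h^{-1}(\pp^2/2+\Psi)$ is a combination of such monomials with bounded coefficients. This gives the case $s=N$, since $e^{\pm iS_0/h}$ is also bounded on $\mathcal H^N_c$. The other cases follow by interpolation.
\end{proof}

\section{Proof of the non-concentration estimate}\label{sec:morrey}

Fix $t$ and $x_0$ as in Proposition~\ref{prop:morrey}, and exponents
\[
\sigma<s<s_1<\min(k/2,1+\theta).
\]
Let $\chi\in C_c^\infty(B(0,2);[0,1])$ equal $1$ on $B(0,1)$. For $0<r\le1$, set
\[
T_r=\chi\big((X-x_0)/r\big).
\]
We must show that $\|T_ra\|\lesssim r^\sigma$. Let $\Pi_1^r$ be the Fourier projection on $\{|\xi|\le1/r\}$. For $l=2,4,\dots$, let $\Pi_l^r$ be the Fourier projection on $\{l/2<r|\xi|\le l\}$. We use the Besov norm at scale $r$,
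\[
\|v\|_{(r)}=\sup_l\,l^s\|\Pi_l^rv\|.
\]

\subsection{Almost orthogonality}

\begin{lemma}\label{lem:diag}
There is $\kappa'>0$ such that, if $m=\max(l,l')\ge4\min(l,l')$, then for all $N$,
\[
\|\Pi_l^rT_r\Pi_{l'}^r\|\le C_Nm^{-N}+Cr^{\kappa'}m^{-s_1}.
\]
In particular, $\|T_rv\|_{(r)}\lesssim\|v\|_{(r)}$, uniformly in $r$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $(1-\eta)(1+\theta)>\max(1,s_1)$, and set $\kappa'=(1-\eta)(1+\theta)-1$. Take a dyadic $L\simeq(m/r)^{1-\eta}$, and let $B=\chi((X_L-x_0)/r)$. By \eqref{eq:oplip} and \eqref{eq:X1},
\[
\|T_r-B\|\lesssim r^{-1}L^{-1-\theta}\lesssim r^{\kappa'}m^{-s_1}.
\]
As $r^{-1}L^{-1-\theta}\lesssim1$, \eqref{eq:X3} gives $r^{-1}|X_L|_j\lesssim(r^{-1}+L)^j$. By \eqref{eq:faa}, $|B|_j\lesssim(r^{-1}+L)^j$.

Let $\vartheta\in\Sch$ have a Fourier transform which vanishes near $0$ and equals $1$ on $\{1/4\le|\xi|\le2\}$. Then
\[
\Pi_l^rB\Pi_{l'}^r=\Pi_l^r\Big(\int\vartheta(y)B^{ry/m}dy\Big)\Pi_{l'}^r .
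\]
All the moments of $\vartheta$ vanish. By Taylor's formula, the integral has norm at most $C_j(r/m)^j|B|_j\lesssim m^{-\eta j}$, and $j$ is arbitrary. The last assertion follows by summing over $l'$, since $0<s<s_1$ and $\|T_r\|\le1$.
\end{proof}

\subsection{The estimate at one scale}

The next lemma is the only place where the rank is used.

\begin{lemma}\label{lem:one}
There is $C_0$ with the following property. For each $\varrho\in(0,1]$, there is $c(\varrho)>0$ such that if $r\le c(\varrho)$ and $h/r\le c(\varrho)$, then
\[
\|T_rv\|\le C_0\varrho^{k/2}\|v\|\quad\text{whenever }\operatorname{supp}\hat v\subset\{|\xi|\le\varrho/r\}.
\]
\end{lemma}

\begin{proof}
Put $\Xi=\varrho/r$. The parameters $L$ (large) and $\ell$ (small) are chosen at the end. As $L\to\infty$, $J_L(t,b,0)\to\d_bY(t,b)$ uniformly, at a rate depending only on the bounds for $\Psi$. We may thus assume that $s_k(J_L(t,b,0))\ge c_0/2$.

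\smallbreak
\noindent{\bf Localization.} Let $\zeta\in\Sch$ satisfy $\|\zeta\|=1$ and $\operatorname{supp}\hat\zeta\subset B(0,1)$. Set $\zeta_z(b)=\ell^{-d/2}\zeta((b-z)/\ell)$ and $v_z=\zeta_zv$. Then
\begin{equation}\label{eq:loc}
\int\|v_z\|^2dz=\|v\|^2,\qquad\int\|(b-z)v_z\|^2dz\lesssim\ell^2\|v\|^2 .
\end{equation}
By \eqref{eq:oplip} and \eqref{eq:X2}, $\|[e^{i\eta\cdot b},T_r]\|\lesssim h|\eta|/r$. Plancherel's theorem in $z$ gives $\int\|[\zeta_z,T_r]v\|^2dz\lesssim(h/r\ell)^2\|v\|^2$. Therefore
\begin{equation}\label{eq:loc2}
\|T_rv\|\le\Big(\int\|T_rv_z\|^2dz\Big)^{1/2}+\frac{Ch}{r\ell}\|v\|.
\end{equation}
If $r\le\varrho\ell$, the function $v_z$ has frequencies at most $2\Xi$. In particular, $\|\pp v_z\|\le2(h/r)\|v_z\|$.

\smallbreak
\noindent{\bf Averaging over translations.} Let $\vartheta\in\Sch$ satisfy $\hat\vartheta=1$ on $B(0,2)$, and let $\vartheta_\Xi=\Xi^d\vartheta(\Xi\,\cdot)$. Since $v_z=\vartheta_\Xi*v_z$,
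\begin{equation}\label{eq:avg}
\|T_rv_z\|\le\int|\vartheta_\Xi(y)|\,\|T_r^yv_z\|\,dy .
\end{equation}
We compare $T_r^y=\chi((X^y-x_0)/r)$ with
\[
\tilde T_y=\chi\big((X+Jy-x_0)/r\big),\qquad J=J_L(t,z,0).
\]
The constant matrix $J$ expands a $k$-dimensional subspace by a factor at least $c_0/2$. Integrating first along this subspace, we get
\[
\sup_x\int|\vartheta_\Xi(y)|\,\chi^2\big((x+Jy)/r\big)\,dy\lesssim(r\Xi)^k=\varrho^k .
\]
The operators $\tilde T_y$ are all functions of the same tuple $X$. So the spectral theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:model}
\int|\vartheta_\Xi(y)|\,\|\tilde T_yv_z\|\,dy\lesssim\varrho^{k/2}\|v_z\|,
\end{equation}
with a constant independent of $\varrho$, $L$ and $\ell$.

\smallbreak
\noindent{\bf The error.} Fourier inversion of $\chi$ and Duhamel's formula yield
\[
\|(T_r^y-\tilde T_y)v_z\|\lesssim\frac1r\int|\xi||\hat\chi(\xi)|\sup_{0\le\varsigma\le1}\big\|(D_yX-Jy)w\big\|\,d\xi,
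\qquad w=e^{i\varsigma\xi\cdot X/r}v_z .
\]
By \eqref{eq:X2}, the commutators of $b$ and $\pp$ with $e^{i\varsigma\xi\cdot X/r}$ have norm $\O(h|\xi|/r)$. Hence
\[
\|(b-z)w\|+\|\pp w\|\lesssim\|(b-z)v_z\|+\frac hr\<\xi\>\|v_z\|.
\]
By Taylor's formula and symbolic calculus,
\[
\Op(J_L)-J=\Op(g_1)\cdot(b-z)+\Op(g_2)\cdot\pp+\O(C_Lh),
\]
where $g_1$, $g_2$ and their derivatives are bounded in terms of $L$, uniformly in $z$. Together with \eqref{eq:X4}, this gives
\[
\|(T_r^y-\tilde T_y)v_z\|\le\frac{|y|}r\Big(\Big(CL^{-\kappa}+C_L\Big(\frac hr+|y|\Big)\Big)\|v_z\|+C_L\|(b-z)v_z\|\Big).
\]
Note that $\int|\vartheta_\Xi||y|^jdy\lesssim(r/\varrho)^j$. Combining the last estimate with \eqref{eq:loc}--\eqref{eq:model}, we arrive at
\[
\|T_rv\|\le C\Big(\varrho^{k/2}+\frac h{r\ell}+\frac{L^{-\kappa}}\varrho+\frac{C_L}\varrho\Big(\ell+\frac hr+\frac r\varrho\Big)\Big)\|v\|.
\]
Choose $L$, then $\ell$, then $c(\varrho)$, so that the first term dominates.
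\end{proof}

\subsection{Iteration down to the scale $h$}

Let $M\ge2$ be dyadic. We claim that
\begin{equation}\label{eq:contr}
\|T_rv\|_{(r)}\le C_1M^{-s}\|v\|_{(Mr)},
\end{equation}
with $C_1$ independent of $M$, provided that $r$ and $h/r$ are small in terms of $M$.

For $l\ge2$ we have $\Pi_l^r=\Pi_{Ml}^{Mr}$. Hence $\|(1-\Pi_1^r)v\|_{(r)}\le M^{-s}\|v\|_{(Mr)}$, and Lemma~\ref{lem:diag} handles this part of $v$. The remaining part is $\sum_{l'\le M}v_{l'}$, with $v_{l'}=\Pi_{l'}^{Mr}v$. The function $v_{l'}$ has frequencies at most $\varrho/r$, where $\varrho=l'/M$ takes finitely many values in $[1/M,1]$. By Lemmas~\ref{lem:diag} and \ref{lem:one},
\[
l^s\|\Pi_l^rT_rv_{l'}\|\lesssim\Big(l^s\min\big(\varrho^{k/2},l^{-N}\big)+r^{\kappa'}\Big)\|v_{l'}\|
\le\Big(\varrho^{\frac k2(1-\frac sN)}+r^{\kappa'}\Big)\|v_{l'}\|.
\]
Fix $N$ such that $\frac k2(1-\frac sN)\ge s_1$, and require $r^{\kappa'}\le M^{-s_1}$. Then
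\[
\sum_{l'\le M}\|T_rv_{l'}\|_{(r)}\lesssim\sum_{l'\le M}\Big(\frac{l'}M\Big)^{s_1}l'^{-s}\|v\|_{(Mr)}\lesssim M^{-s}\|v\|_{(Mr)},
\]
which proves \eqref{eq:contr}.

Now fix $M$ such that $C_1M^{-s}\le M^{-\sigma}$. Since $T_r=T_rT_{Mr}$, there are $C_*\ge1$ and $r_*\le1/M$ such that
\[
\|T_ra\|_{(r)}\le M^{-\sigma}\|T_{Mr}a\|_{(Mr)},\qquad C_*h\le r\le r_* .
\]
Also, $\|T_ra\|_{(r)}\lesssim\|a\|_{H^s}$ for all $r\le1$, by Lemma~\ref{lem:diag}. For $h\le h_0:=r_*/C_*$, iteration gives
\begin{equation}\label{eq:large}
\|T_ra\|\lesssim\|T_ra\|_{(r)}\lesssim r^\sigma,\qquad C_*h\le r\le1 .
\end{equation}

\subsection{Scales below $h$}

Let $v=T_{C_*h}a$, so that $Uv=\chi((x-x_0)/C_*h)Ua$. Since $s>\sigma$, \eqref{eq:large} gives $\|\<\pp\>^\sigma v\|\lesssim h^\sigma$. Multiplication by this cutoff is uniformly bounded on $\mathcal H_1^\sigma$. By Lemma~\ref{lem:sob}, $Uv$ and $v$ are then bounded in $\mathcal H_1^\sigma$. Consequently,
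\[
\|\<hb\>^\sigma v\|\lesssim\|v\|+h^\sigma\||b|^\sigma v\|\lesssim h^\sigma .
\]
Thus $v=\O(h^\sigma)$ in $\mathcal H_h^\sigma$, and Lemma~\ref{lem:sob} gives $\||\pp|^\sigma Uv\|\lesssim h^\sigma$. In other words, $\||\nabla|^\sigma Uv\|\lesssim1$. As $\sigma<d/2$, Hardy's inequality yields, for $r\le C_*h$,
\[
\|Ua\|_{L^2(B(x_0,r))}\le r^\sigma\big\||x-x_0|^{-\sigma}Uv\big\|\lesssim r^\sigma .
\]
This completes the proof of Proposition~\ref{prop:morrey}. \qed

\section{The bootstrap argument}\label{sec:boot}

We now prove Theorem~\ref{theo:wkb}. Its last assertion is Proposition~\ref{prop:cold}(3). Let $(Y,\Phi)$ denote again the cold solution. Since $k>2\gamma+2$, we can choose a non-integer $\theta\in(\gamma,k-\gamma-2)$, and then $\theta'>\theta$ and $\sigma$ such that
\[
\gamma+2+\theta'<2\sigma<\min(k,2+2\theta).
\]
By Lemma~\ref{lem:rank} and \eqref{eq:pot}, $\Phi$ is bounded in $C^{2+\theta'}$, hence continuous in time with values in $C^{2+\theta}$. For fixed $h$, so is $\Phi^h=\lambda K*|\varphi^h|^2$, and $\Phi^h(0)=\Phi(0)$. Given $\eta>0$, let $t_h\in(0,T]$ be the largest time such that
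\begin{equation}\label{eq:boot}
\|\nabla(\Phi^h-\Phi)(t)\|_{C^{1+\theta}}\le\eta,\qquad0\le t\le t_h .
\end{equation}
Let $Y^h$ be the classical flow of $\Phi^h+R^h$ with data $(b,\nabla S_0(b))$. All the estimates below are uniform on $[0,t_h]$.

\smallbreak
\noindent{\bf Uniform regularity.} If $\eta$ and $h$ are small, $\d_bY^h$ is uniformly close to $\d_bY$. To see this, take first $|b|$ large. Since $|Y^h-b|\lesssim1+h|b|$, both trajectories stay in a region where the Hessians of the potentials are small, and both Jacobians are close to $I$. For $b$ in a compact set, use continuous dependence for ordinary differential equations.

We fix such an $\eta$. By Lemma~\ref{lem:rank}, $Y^h(t)_\#(\<b\>\rho_0)$ satisfies $(M_k)$. Proposition~\ref{prop:morrey} applies to the potential $\Phi^h$, and shows that $|\varphi^h(t)|^2$ satisfies $(M_{2\sigma})$. By \eqref{eq:pot},
\begin{equation}\label{eq:better}
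\|\Phi^h(t)\|_{C^{2+\theta'}}\lesssim1 .
\end{equation}

\smallbreak
\noindent{\bf The linear limit.} Let $X,P$ be the Heisenberg operators for $\Phi^h+R^h$. For $\xi_1,\xi_2\in\R^d$,
\[
\big\<\varphi^h,e^{i(\xi_1\cdot x+\xi_2\cdot\pp)}\varphi^h\big\>=\big\<a,e^{i(\xi_1\cdot X+\xi_2\cdot P)}a\big\>.
\]
By \eqref{eq:X1}, replacing $(X,P)$ by $(X_L,P_L)$ costs $\O((|\xi_1|+|\xi_2|)L^{-1-\theta})$. The same is true for the corresponding classical flows. For fixed $L$, Egorov's theorem applies. Letting $h\to0$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:char}
\big\<\varphi^h,e^{i(\xi_1\cdot x+\xi_2\cdot\pp)}\varphi^h\big\>-\int e^{i(\xi_1\cdot Y^h+\xi_2\cdot\dot Y^h)}d\rho_0\longrightarrow0 .
\end{equation}
Hence $g*(|\varphi^h|^2-Y^h_\#\rho_0)\to0$ in $L^\infty$ for every $g\in\Sch$. Both measures satisfy $(M_{2\sigma})$, so we may replace $g$ by $\nabla K$:
\begin{equation}\label{eq:force}
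\big\|\nabla\Phi^h-\lambda\nabla K*Y^h_\#\rho_0\big\|_{L^\infty}\longrightarrow0 .
\end{equation}

\smallbreak
\noindent{\bf Closing the estimate.} Let $e(t)=\|\nabla(\Phi^h-\Phi)(t)\|_{L^\infty}$. Since $|\nabla R^h|\lesssim h|x|$,
\begin{equation}\label{eq:traj}
|Y^h-Y|(t,b)+|\dot Y^h-\dot Y|(t,b)\lesssim\int_0^te(s)\,ds+h\<b\>.
\end{equation}
Insert this in \eqref{eq:lip}, and use \eqref{eq:pot} for the images of $\<b\>\rho_0$ under $Y$ and $Y^h$. With \eqref{eq:force}, we get $e(t)\le C\int_0^te+o(1)$. So $e\to0$ uniformly on $[0,t_h]$.

By interpolation with \eqref{eq:better}, the left hand side of \eqref{eq:boot} tends to zero uniformly on $[0,t_h]$. By continuity in time, $t_h=T$ for small $h$. The conclusions of Theorem~\ref{theo:wkb} now follow from \eqref{eq:char} and \eqref{eq:traj}. \qed

\section{Matching and the limiting distribution of velocities}

We finally prove Theorem~\ref{theo:law}. The assertions on $Y$ and $v_\infty$ are contained in Proposition~\ref{prop:cold}. Let $\varphi^h(\tau,y)$ be as in Section~\ref{sec:formal}. We claim that for every $\tau>0$,
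\begin{equation}\label{eq:dens}
|\varphi^h(\tau)|^2\rightharpoonup Y(\tau)_\#\rho_0 .
\end{equation}
In case (1), this is Theorem~\ref{theo:wkb} with $k=n-1$.

In case (2), $\varphi^h$ itself is $O(n)$-invariant, and a compactness argument suffices. By \eqref{eq:innerenergy}, $\|y\varphi^h\|+\|\pp\varphi^h\|$ is bounded on bounded intervals of $\tau$. Along a subsequence, $|\varphi^h(\tau)|^2$ converges weakly to a probability measure $\tilde\rho_\tau$, locally uniformly in $\tau$. The Wigner transforms converge, as distributions in $(\tau,y,\xi)$, to probability measures $f_\tau$ with marginals $\tilde\rho_\tau$.

By invariance, the mass of $|\varphi^h|^2$ in $B(y,r)$ is $\O((r/|y'|)^{n-1})$. As $n-1>\gamma+2$, the potentials $\Phi^h$ are bounded in $C^{2+\theta}$ on each set $\{|y'|\ge c\}$, $c>0$, for some $\theta>0$. They converge to $\tilde\Phi=\lambda K*\tilde\rho$ in $C^2$, locally in $\Omega=\{y'\ne0\}$. The derivation of the Liouville equation in \cite{LP} is local in $y$. It shows that in $\Omega\times\R^d$,
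\[
\d_\tau f+\xi\cdot\nabla_yf-\nabla\tilde\Phi\cdot\nabla_\xi f=0,\qquad f_0=\rho_0\otimes\delta_{\xi=0}.
\]
The force is $C^1$ in $\Omega$, so $f$ is transported along every characteristic which stays in $\Omega$.

As in Proposition~\ref{prop:cold}(3), $\tilde\Phi$ is nonincreasing in $|y'|$. The characteristics $\tilde Y(\tau,b)$ starting at rest with $b'\neq0$ therefore stay in $\{|y'|\ge|b'|\}$. They carry mass one, so $\tilde\rho_\tau=\tilde Y(\tau)_\#\rho_0$, and \eqref{eq:class} holds. Thus $(\tilde Y,\tilde\Phi)$ is a cold solution. By uniqueness it is $(Y,\Phi)$, and \eqref{eq:dens} holds for the whole family.

To conclude, fix $\tau\ge1$. The measure $\mu^\eps_{h\tau}$ of Section~\ref{sec:outer} is the image of $|\varphi^h(\tau,y)|^2dy$ under $y\mapsto\Lambda(h\tau,hy)$. By Lemma~\ref{lem:rays}, this map equals $y/\tau+\O(h^2\tau|y|)$. So \eqref{eq:dens} gives $\mu^\eps_{h\tau}\rightharpoonup(Y(\tau)/\tau)_\#\rho_0$. By \eqref{eq:cauchy}, for every bounded Lipschitz function $f$,
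\[
\limsup_{\eps\to0}\Big|\int f\,d\mu^\eps-\int f\big(Y(\tau,b)/\tau\big)\,d\rho_0(b)\Big|\lesssim\|\nabla f\|_{L^\infty}\tau^{-\gamma/2}.
\]
Letting $\tau\to\infty$ gives $\mu^\eps\rightharpoonup(v_\infty)_\#\rho_0$. \qed

\end{document}
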